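\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
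\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{con}[thm]{Condition}
\numberwithin{equation}{section}

\title{CLT for non-Hermitian random band matrices with non-analytic test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a central limit theorem for the linear eigenvalue statistics of an $n\times n$ non-Hermitian random band matrix, for every bandwidth $b_n\to\infty$ and every compactly supported test function $f$ with $\Delta f\in L^p$, $p>1$. Earlier results for these matrices required $f$ to be analytic. The entries are complex, have a bounded density and satisfy a Poincar\'e inequality. The variance profile is even and bounded below on the band. The limiting variance is explicit, and it depends on the fourth cumulant of the entries. When $b_n\log b_n=o(n)$, we also obtain a central limit theorem for the logarithm of the determinant.
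\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be an $n\times n$ random matrix with eigenvalues $\lambda_1(M),\dots,\lambda_n(M)$. Its linear eigenvalue statistic with test function $f$ is
\[
\CL_f(M)=\sum_{i=1}^nf(\lambda_i(M)).
\]
If the entries are i.i.d., centered and of variance $1/n$, then $\CL_f(M)/n$ converges to the average of $f$ over the unit disc. This is the circular law \cite{TV1}. Han \cite{Han1} and Han and Song \cite{HS} recently proved it for band matrices with bounded entry density and any bandwidth $b_n\to\infty$. The local statistics of a Gaussian block model are studied in \cite{Han2}. Our subject is the fluctuation of $\CL_f(M)$ for band matrices.

For full matrices, a central limit theorem (CLT) was proved by Rider and Silverstein \cite{RS} for analytic $f$. Non-analytic $f$ were treated by Rider and Vir\'ag \cite{RV} for Gaussian entries, and by Cipolloni, Erd\H os and Schr\"oder \cite{CES} for i.i.d.\ entries. For Hermitian band matrices see \cite{AZ,Sh}, the second of which allows $b_n$ to grow arbitrarily slowly.

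For non-Hermitian band matrices, the CLTs known to us concern polynomials \cite{AJS} and functions analytic on a large disc \cite{Jana}. The second result, due to Jana, is the closest to ours. It gives the variance explicitly for entries with a bounded density and a Poincar\'e inequality. When $b_n=o(n)$, it also requires $2b_n+1\ge\log^3n$ and $\E x_{ij}^k=0$ for all $k\geq1$. Analytic test functions depend only on the traces $\tr M^k$, so they can be handled without looking inside the spectrum.

In this article we remove the analyticity of $f$ and the lower bound on the growth of $b_n$, and we require $\E x_{ij}^k=0$ only for $k=1,2$. We do so for even profiles which are bounded below on the band, such as the constant profile.

By Girko's formula, the problem is to control the smallest singular values of $M-z$ at the precision of a CLT. We do not estimate them directly. We reveal the rows from top to bottom, so that an unrevealed square block always lies next to the current rows. A four moment comparison gives this block a Gaussian component. An exact formula (Lemma \ref{lem:gin}) then shows that averaging over this one block regularizes $(M-z)^{-1}$ near it. All estimates are local, which is why $b_n$ may grow slowly. Martingale decompositions were used for such CLTs in \cite{RS,Sh,Jana}, and averaging over one Gaussian block was used for Hermitian Wegner estimates in \cite{PSSS}. Other borrowed ideas are credited where they occur.

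Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:main} states the results. They are proved in Section \ref{sec:proof}, and the variance is calculated in Section \ref{sec:var}. Appendix \ref{app:inv} contains estimates on inverses of band matrices, and Appendix \ref{app:gin} contains the Gaussian formula.

\section{Preliminaries and notations}\label{sec:prelim}

We write $b=b_n$ and $W=2b+1\le n$, and use the following notation.
\begin{align*}
&A_{IJ}:=\text{the submatrix with rows $I$ and columns $J$},\qquad A_I:=A_{II},\qquad A_I^{-1}:=(A_I)^{-1},\\
&P_I:=\text{the projection onto the coordinates in $I$},\qquad \D_R:=\{|z|\le R\},\qquad \xi^\circ:=\xi-\E\xi,\\
&s_1(A)\ge s_2(A)\ge\cdots\ \text{are the singular values},\qquad s_{[\epsilon]}(A):=s_{\lfloor\epsilon W\rfloor+1}(A),\\
&\tn{A}^2:=W^{-1}\E\|A\|_{\HS}^2,\qquad \CH(A):=\begin{pmatrix}0&A\\A^*&0\end{pmatrix}.
\end{align*}
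For matrices of doubled size, a subscript $I$ refers to both copies of $I$, and superscripts label the four blocks. We often use Weyl's inequalities $s_{[\epsilon+\epsilon']}(AA')\le s_{[\epsilon]}(A)s_{[\epsilon']}(A')$ and $s_{[\epsilon+\epsilon']}(A+A')\le s_{[\epsilon]}(A)+s_{[\epsilon']}(A')$.

An event holds with overwhelming probability (w.o.p.) if it fails with probability $O(W^{-D})$ for every $D$. Note that this is measured in $W$, not in $n$. Estimates are uniform in the position of the intervals involved. They are also uniform in $z\in\D_R$ for a fixed $R$, unless $z$ is said to be fixed.

\begin{dfn}[Band matrix with a variance profile]\label{def:band}
Let $w:\R\to[0,\infty)$ be piecewise continuous, continuous at $0$ and supported on $[-1/2,1/2]$, with $\int w=1$. Put $d(i,j)=|i-j|$ in the \emph{non-periodic} case and $d(i,j)=\min(|i-j|,n-|i-j|)$ in the \emph{periodic} case. For independent copies $x_{ij}$ of a complex random variable $x$, define
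\[
M_{ij}=\sqrt{S_{ij}}\,x_{ij},\qquad S_{ij}=\frac1W\,w\Big(\frac{d(i,j)}W\Big).
\]
In the periodic case, intervals of indices are arcs. A \emph{chain} is an interval $J$, with $|J|\le n-b$ in the periodic case, so that $M_J$ is a non-periodic band matrix.
\end{dfn}

\begin{dfn}[Poincar\'e inequality]
We say that $x$ satisfies the Poincar\'e inequality if $\Var h(x)\le C\,\E|\nabla h(x)|^2$ for all smooth $h$ on $\C=\R^2$. A matrix with independent entries, vanishing for $d(i,j)>b$, is \emph{admissible} if $\E M_{ij}=\E M_{ij}^2=0$ and the variables $\sqrt WM_{ij}$, $d(i,j)\le b$, have uniformly bounded densities and Poincar\'e constants. It is \emph{standard} if also $\E|M_{ij}|^2=(1+o(1))S_{ij}$ uniformly.
\end{dfn}

We need the following known facts. In (P1)--(P4), $M$ is admissible and the $x_j$ are distinct entries of $\sqrt WM$ in the band.
\begin{enumerate}[(P1)]
\item The Poincar\'e inequality tensorizes. It gives $\Pb(|h^\circ|>t)\le Ce^{-ct}$ for $1$-Lipschitz functions $h$ of the $x_j$, and $\E|x_j|^k\le(Ck)^k$ \cite[Section 4.4]{AGZ}.
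\item If $|I|,|J|\le W$, then $\E\|M_{IJ}\|\le C$ \cite{La}. By (P1) and the band structure, for intervals of length at most $LW$ with $L$ fixed we have $\|M_{IJ}\|\le C$ w.o.p.\ and in every $L^q$, for large $n$. Here $C$ does not depend on $L$ or $q$.
\item A quadratic or bilinear form in the $x_j$ with deterministic matrix $A$ is w.o.p.\ within $W^\epsilon\|A\|_{\HS}$ of its mean, for every $\epsilon>0$ \cite[Lemma B.26]{BS}.
\item If $\sum|c_j|^2=1$, then $\sum c_jx_j$ has density at most $C$ \cite[Theorem 1]{BC}.
\item If $|y|\le C$, $g$ is an independent standard complex Gaussian and $c\le t\le C$, then $y+\sqrt tg$ has a bounded Poincar\'e constant \cite{BGMZ}.
\end{enumerate}

For $z\in\C$ and $\eta\geq0$ we put
\[
Y=M-z,\quad G=Y^{-1},\quad \bG_\eta=(\CH(Y)-i\eta)^{-1},\quad G_\eta=\bG_\eta^{21},\quad F_\eta(z)=\log\det(YY^*+\eta^2),\quad F=F_0.
\]
Then $\partial F_\eta/\partial M_{ij}=(G_\eta)_{ji}$. Principal submatrices of $Y$ are almost surely invertible. For real $t$ and $0<\eta\le1$ we have
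\begin{equation}\label{eq:dyadic}
|t-i\eta|^{-1}\le C+C\sum_{k\ge0:\,2^k\eta\le1}\Im(t-i2^k\eta)^{-1}.
\end{equation}

For $\eta>0$, let $v=v_\eta(z)$ be the unique positive solution of $v=(\eta+v)q$, where $q=((\eta+v)^2+|z|^2)^{-1}$. As $\eta\downarrow0$, we have $q\to\min(1,|z|^{-2})$ and
\[
v_\eta(z)\to v_0(z)=\sqrt{(1-|z|^2)_+},
\]
with $v_\eta-v_0=O(\eta)$ for fixed $|z|\ne1$. With primes referring to $(z',\eta')$, define
\[
\bm=\begin{pmatrix}iv&-zq\\-\bar zq&iv\end{pmatrix},\qquad
\CK_{\eta,\eta'}(z,z')=\begin{pmatrix}z\bar z'qq'&-vv'\\-vv'&\bar zz'qq'\end{pmatrix}.
\]
Since $v^2+|z|^2q^2=q\le1$, we have
\begin{equation}\label{eq:Knorm}
\|\CK\|\le|zz'|qq'+vv'=\tfrac12\big[q+q'-(|z|q-|z'|q')^2-(v-v')^2\big]\le1-c(|z|-|z'|)^2.
\end{equation}
For $\eta>0$ the middle expression is less than $1$, because $q<1$.

\section{Main result}\label{sec:main}

\begin{con}\label{con}
Let $M$ be as in Definition \ref{def:band}. Assume the following.
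\begin{enumerate}[(i)]
\item $\E x=\E x^2=0$ and $\E|x|^2=1$. Moreover, $x$ has a bounded density on $\C$ and satisfies the Poincar\'e inequality.
\item $w$ is even and bounded away from zero on $(-1/2,1/2)$.
\item $b_n\to\infty$ and $W/n\to\nu\in[0,1]$. If $\nu>0$, then $M$ is periodic.
\end{enumerate}
\end{con}

Let $\kappa_4=\E|x|^4-2$ and $\hat w(t)=\int e^{2\pi ity}w(y)\,dy$. Let $\tau_k=w^{*k}(0)$, where the convolution is taken on $\R/\nu^{-1}\Z$, or on $\R$ if $\nu=0$. Thus $\tau_1=w(0)$, and for $k\ge2$
\[
\tau_k=\nu\sum_{j\in\Z}\hat w(\nu j)^k\quad\text{if }\nu>0,\qquad\qquad\tau_k=\int_\R\hat w(t)^k\,dt\quad\text{if }\nu=0.
\]
Define the kernel
\begin{equation}\label{eq:sigma}
\sigma(z,z')=\sum_{k=1}^\infty\frac{\tau_k}k\tr\CK_{0,0}(z,z')^k+\kappa_4\tau_2\,(1-|z|^2)_+(1-|z'|^2)_+.
\end{equation}
Since $0\le\tau_k\le\sup w$, the bound \eqref{eq:Knorm} shows that $\sigma\in L^q_{\rm loc}(\C^2)$ for all $q<\infty$. If $\nu=0$, then $\tau_k=O(k^{-1/2})$, and $\sigma$ is bounded and continuous.

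\begin{thm}\label{thm:main}
Assume Condition \ref{con}. Let $f_1,\dots,f_k:\C\to\C$ be continuous and compactly supported, with $\Delta f_i\in L^p$ for some $p>1$. Then
\[
\sqrt{W/n}\,\big(\CL_{f_1}(M)^\circ,\dots,\CL_{f_k}(M)^\circ\big)
\]
converges in distribution to a centered Gaussian vector $(Z_1,\dots,Z_k)$ with
\[
\E Z_i\overline{Z_j}=\frac1{16\pi^2}\iint\Delta f_i(z)\,\overline{\Delta f_j(z')}\,\sigma(z,z')\,d^2z\,d^2z'.
\]
The same formula without the conjugations gives $\E Z_iZ_j$.
\end{thm}

If the band is slightly narrower than the matrix, no smoothing in $z$ is needed.

\begin{thm}\label{thm:det}
Assume Condition \ref{con} and $b_n\log b_n=o(n)$. Then the finite-dimensional distributions of the field $\sqrt{W/n}\,(\log|\det(M-z)|^2)^\circ$, $|z|\ne1$, converge to those of the centered Gaussian field with covariance $\sigma$.
\end{thm}

Here are some particular cases.
\begin{enumerate}[(I)]
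\item Suppose that $f(z)=\sum a_kz^k$ near $\D_1$. Then $\Delta f$ is supported outside $\D_1$, where $\sigma=2\Re\sum_k\frac{\tau_k}k(z\bar z')^{-k}$. For $k\geq1$ we have $\int z^{-k}\Delta f=-4\pi ka_k$ and $\int\bar z^{-k}\Delta f=0$. Hence $\E Z^2=0$ and $\E|Z|^2=\sum k\tau_k|a_k|^2$, which is the variance found in \cite{Jana}.
\item If $\nu=1$ and $w\equiv1$, then $\tau_k=1$. Inside the disc, the series in \eqref{eq:sigma} equals $-\log\det(1-\CK_{0,0})=-\log|z-z'|^2$, in agreement with \cite{RV,CES}.
\item At $z=0$, Theorem \ref{thm:det} gives
\[
\sqrt{W/n}\,(\log|\det M|^2)^\circ\stackrel d\to\CN\Big(0,\ -\int_\R\log(1-\hat w(t)^2)\,dt+\kappa_4\int w^2\Big).
\]
\end{enumerate}
Our statistics are centered at their means. Condition \ref{con}(ii) is not assumed in \cite{Jana}, and we need it only because we work inside the spectrum or without a bound on $\|M\|$. We do not treat real entries, or non-periodic matrices with $\nu>0$.

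\section{Proof of Theorems \ref{thm:main} and \ref{thm:det}}\label{sec:proof}

For a finite signed measure $\mu$ on $\D_R$, write $F(\mu)=\int F\,d\mu$. Girko's formula states that $\CL_f(M)=F(\mu)$ with $d\mu=\frac1{4\pi}\Delta f\,d^2z$. By the Cram\'er--Wold device, both theorems reduce to
\begin{equation}\label{eq:goal}
\sqrt{W/n}\,F(\mu)^\circ\stackrel d\to\CN\Big(0,\iint\sigma\,d\mu\,d\mu\Big).
\end{equation}
Here $\mu$ has an $L^p$ density for Theorem \ref{thm:main}, and finite support off the unit circle for Theorem \ref{thm:det}.

We first change the law of one square of entries. Let $\E_B$ denote expectation over the entries in $B\times B$.

\begin{prop}\label{prop:swap}
Let $M$ be standard, and let $B$ be an interval with $b/200\le|B|\le b$. Let $\tilde M$ be a standard matrix obtained by replacing the entries in $B\times B$ with independent ones having the same moments up to order four. Then
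\[
\|\E_BF(z)-\E_B\tilde F(z)\|_{L^2}\to0,\qquad\E e^{iF(\mu)}-\E e^{i\tilde F(\mu)}\to0.
\]
The second limit is uniform over $\mu$ of bounded total variation.
\end{prop}

Since $x$ has a density, its vector of moments of orders one to four is an interior point of the convex hull of the moment vectors of point masses. Hence, for small $t>0$, there is a finitely supported $y$ such that $\tilde x=y+\sqrt tg$ has the same moments up to order four. By (P5), $\tilde x$ satisfies Condition \ref{con}(i).

Let $I$ consist of the last $b$ indices. By Proposition \ref{prop:swap}, in proving \eqref{eq:goal} we may assume that the $x_{ij}$ with $i,j\in I$ are copies of $\tilde x$. We do so in the next three propositions.

Put $m=\lfloor b/100\rfloor$. We say that $M$ has a \emph{Ginibre block} on an interval $B$ of length $m$ if $M=M^0+\Gamma$, where $M^0$ is admissible, $\Gamma$ is independent of $M^0$ and supported on $B\times B$, and the entries of $\Gamma_B$ are i.i.d.\ complex Gaussians of variance $\theta/m$. There is a constant $\theta_0\in(0,1)$ with $\theta_0/m\le tS_{ij}/2$ on the band. So our matrix has a Ginibre block on a fixed $B_*\subset I$, for any $\theta\le\theta_0$. Let $F^\flat$ and $F_\eta^\flat$ denote the averages of $F$ and $F_\eta$ over this block.

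\emph{Convention.} If $M$ is non-periodic, then in this section $F_\eta$, $\bG_\eta$ and $G_\eta$ with $\eta>0$ are formed from the periodic matrix obtained by filling in the corners with independent entries.

\begin{prop}\label{prop:mart}
For fixed $\theta,\eta>0$ and large $n$, we have $\frac Wn(\Var F^\flat(z)+\Var F^\flat_\eta(z))\le C_\theta$. For fixed $|z|\ne1$,
\[
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\frac Wn\Var\big(F^\flat(z)-F_\eta^\flat(z)\big)=0.
\]
\end{prop}

\begin{prop}\label{prop:last}
With $C$ independent of $\theta$, we have
\[
\big|\E(F-F^\flat)(z)\,(F-F^\flat)(z')\big|\le C\min\Big\{\log W,\ \log\frac C{|z-z'|},\ \frac\theta{|z-z'|^4}\Big\}+o(1).
\]
\end{prop}

\begin{prop}\label{prop:reg}
For fixed $\eta>0$, we have $\sqrt{W/n}\,F_\eta(\mu)^\circ\stackrel d\to\CN(0,V_\eta)$, where $V_\eta\to\iint\sigma\,d\mu\,d\mu$ as $\eta\downarrow0$. Moreover,
\[
\lim_{\theta\downarrow0}\ \sup_{0<\eta\le1}\ \limsup_{n\to\infty}\frac Wn\E|(F_\eta-F_\eta^\flat)(\mu)|^2=0.
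\]
\end{prop}

These propositions imply \eqref{eq:goal}. Indeed, write
\[
F-F_\eta=(F^\flat-F_\eta^\flat)+(F-F^\flat)-(F_\eta-F_\eta^\flat),
\]
and integrate against $\mu$. Let $n\to\infty$, then $\eta\downarrow0$, then $\theta\downarrow0$. The variance of each term, multiplied by $W/n$, tends to zero. For the first term, use Proposition \ref{prop:mart}, Minkowski's inequality and dominated convergence. For the second, use Proposition \ref{prop:last} with dominated convergence in Theorem \ref{thm:main}, and with $W\log W=o(n)$ in Theorem \ref{thm:det}. Proposition \ref{prop:reg} handles the third term and supplies the Gaussian limit.

Proposition \ref{prop:reg} is proved in Section \ref{sec:var}. We now prove the other three, using Lemma \ref{lem:res} and the appendices, which do not depend on them.

\subsection{Proof of Proposition \ref{prop:swap}}
We use the comparison method of \cite{EYY,TV2}, regularizing only on $B$. Let $\Lambda$ be the set of indices within distance $3b$ of $B$, and put
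\[
\bR=(\CH(Y)-i\eta P_B)^{-1},\qquad y=y(\eta)=\eta+\frac1{2|B|}\Im\tr\bR_B.
\]
The Schur complement of $Y$ on $B$ is $A+M_B$ with $A$ independent of $M_B$, and $\bR_B=(\CH(A+M_B)-i\eta)^{-1}$. Fix $\epsilon=1/100$. We claim that w.o.p.
\begin{equation}\label{eq:diag}
\|\bR_{\{j\}}\|\le C\qquad\text{for all $j\in B$ and all $\eta=2^{-k}\in[W^{-1+\epsilon},1]$}.
\end{equation}

Let $\bR'$ be the same resolvent with the index $j$ deleted. By interlacing, the deletion changes $y$ by $O(1/(W\eta))=o(1)$. Apply \eqref{eq:obsR} to $\bR'$ and to its adjoint, and use $\Im\bR'=\eta\bR'P_B\bR'^*$. This gives, w.o.p.,
\[
\|\bR'_\Lambda\|_{\HS}^2\le CW(1+y)/\eta,\qquad\tr\Im\bR'_\Lambda\le CW(y+o(1)).
\]
The Schur complement formula reads
\[
\bR_{\{j\}}^{-1}=-\begin{pmatrix}i\alpha&z+\xi\\\bar z+\bar\xi&i\beta\end{pmatrix}.
\]
Here $\alpha-\eta$ is the quadratic form of $\Im\bR'^{22}$ in row $j$ of $M$, and $\beta-\eta$ is that of $\Im\bR'^{11}$ in column $j$. Also, $\xi+M_{jj}$ is the bilinear form of $\bR'^{21}$ in that row and column. The blocks $\bR'^{11}$ and $\bR'^{22}$ have the same trace on $B\setminus\{j\}$. So (P3) gives, w.o.p.,
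\[
cy-o(1)\le\alpha,\beta\le Cy+o(1),\qquad|\xi|\le o(1)(1+y).
\]
The diagonal entries of $\Im\bR_{\{j\}}$ are $\beta$ and $\alpha$ divided by $\alpha\beta+|z+\xi|^2$. If $y\in[y_0,2y_0]$ and $|z|\le y_0$, then averaging over $j$ gives $y\ge c/y_0$. This is impossible for a small constant $y_0$. Since $y(1)\ge1$ and $y(\eta/2)\ge y(\eta)/2$, we conclude that $y+|z|\ge y_0$ at all the scales in \eqref{eq:diag}. Thus $\alpha\beta+|z+\xi|^2\ge c(1+y)^2$, which proves \eqref{eq:diag}.

Now take $\eta=W^{-1-\epsilon}$ and $F^B=\log|\det(\CH(Y)-i\eta P_B)|$. By Lemma \ref{lem:anti}(c), we have $0\le F^B-F$ and $\E_B(F^B-F)\le W^{-\epsilon}$. So it suffices to prove the proposition for $F^B$. By \eqref{eq:dyadic}, \eqref{eq:diag} and the monotonicity of $\eta\Im\bR_B$ in $\eta$, all entries of $\bR_B$ are $O(W^{2\epsilon})$ w.o.p. By a rank two resolvent expansion, this remains true when one entry of $M_B$ is multiplied by any factor in $[0,1]$. The entries are always at most $1/\eta$. Hence, for $1\leq k\le5$, the supremum along this segment of the $k$th derivatives of $F^B$ in that entry is $O(W^{2k\epsilon})$ in every $L^q$.

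Replace the entries one at a time, noting that all intermediate matrices are standard. Expand $F^B(z)$, or $e^{iF^B(\mu)}$, to fourth order in the entry being replaced. The expectations over that entry of the two Taylor polynomials agree. The remainders sum to $O(W^2\,W^{-5/2+10\epsilon})=o(1)$ in $L^2$. \qed

\subsection{Averaging over one block}
The next lemma is the main step towards Proposition \ref{prop:mart}.

\begin{lem}\label{lem:key}
Let $M$ be standard, with a Ginibre block $\Gamma$ on $B$. Let $\Lambda$ be the set of indices within distance $3b$ of $B$. There is an event $\Omega$, determined by $M^0$ and holding w.o.p., with the following properties.
\begin{enumerate}[(a)]
\item $\tn{\1_\Omega\E_\Gamma G_\Lambda}\le C_\theta$, and $\tn{\E_\Gamma(G_\eta)_\Lambda}\le C_\theta+o(1)$ for fixed $\eta>0$.
\item Fix $|z|\ne1$. In the non-periodic case, assume that $B$ is at distance at least $\sqrt{nW}$ from $1$ and $n$. Then $\limsup_n\tn{\1_\Omega\E_\Gamma(G-G_\eta)_\Lambda}\le\varepsilon(\eta,z,\theta)$, where $\varepsilon(\eta,z,\theta)\to0$ as $\eta\downarrow0$.
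\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: positive $\eta$.} Apply Lemma \ref{lem:res}(b) to $M$ and its copy with $\Gamma$ resampled, so that $Q=S-\frac\theta m\1_B\1_B^t$. We obtain
\[
\frac1W\E\tr\big[\E_\Gamma(G_\eta)_\Lambda\,\E_\Gamma(G_{\eta'})_\Lambda^*\big]\to\sum_{k\ge0}\gamma_k\,(\CK_{\eta,\eta'}(z,z)^{k+1})_{22},\qquad\gamma_k=\lim_n\frac{\1_\Lambda^tQ^k\1_\Lambda}W.
\]
The limits $\gamma_k$ exist because they are limits of Riemann sums. Up to a factor $1+o(1)$, $Q$ is the transition matrix of a random walk killed with probability $\theta+o(1)$ at each visit to $B$. From any point of $\Lambda$, the walk is killed within ten steps with probability at least $c\theta$. Hence $\sum\gamma_k\le C/\theta$. This proves the second bound in (a). By dominated convergence it also gives
\begin{equation}\label{eq:cauchy}
\varepsilon(\eta,z,\theta):=\lim_{\eta'\downarrow0}\lim_n\tn{\E_\Gamma(G_{\eta'}-G_\eta)_\Lambda}\longrightarrow0\qquad\text{as }\eta\downarrow0.
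\end{equation}

\emph{Step 2: a formula for $\E_\Gamma G_\Lambda$.} Let $Z$ and $A$ be the Schur complements of $Y^0=M^0-z$ on $\Lambda$ and on $B$. Let $P:\C^\Lambda\to\C^B$ be the restriction, and let $\Omega$ be the event of Lemma \ref{lem:obs} for $Z$ and $Z^*$. On $\Omega$ there are matrices $U_1,\dots,U_4$ of bounded norm, determined by $M^0$, with
\[
U_1Z+U_2P=1,\qquad ZU_3+P^*U_4=1.
\]
Write $B'=\Lambda\setminus B$ and $\Pi=(1,\,-Z_{BB'}Z_{B'}^{-1})$. Then $\Pi Z=AP$ and $\Pi P^*=1$, so $\Pi=APU_3+U_4$. Moreover,
\[
PG_\Lambda=(A+\Gamma_B)^{-1}\Pi,\qquad ZG_\Lambda=1-P^*\Gamma_BPG_\Lambda.
\]
Therefore $G_\Lambda=\CA[(A+\Gamma_B)^{-1}]$, where $\CA$ is the affine map
\[
\CA[X]=U_1+\big(U_2X-U_1P^*(1-AX)\big)(APU_3+U_4).
\]
So $\E_\Gamma G_\Lambda=\CA[\psi]$ with $\psi=\E_\Gamma(A+\Gamma_B)^{-1}$. By Lemma \ref{lem:gin}, $\|\CA[\psi]\|_{\HS}^2\le C_\theta W$ on $\Omega$. This completes the proof of (a).

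From now on $|z|\ne1$ is fixed. For $\eta\ge0$, following the convention above, put
\[
\bR_\eta=(\CH(Y^0)-i\eta-i\theta v_\eta P_B)^{-1},\qquad\omega=\theta v_0,\qquad\psi_\omega=A^*(AA^*+\omega^2)^{-1}.
\]
Block inversion gives $(\bR_0)_B=(\CH(A)-i\omega)^{-1}$ and $(\bR_0^{21})_\Lambda=\CA[\psi_\omega]$. We will compare both $\E_\Gamma G_\eta$ and $\E_\Gamma G$ with $\bR_0^{21}$.

\emph{Step 3: a bound on $\bR_0$.} Call a sequence of random matrices \emph{almost bounded} if, for every $\epsilon>0$, it is the sum of one with norm at most $C_\epsilon$ and one with $\limsup_n\tn{\cdot}\le\epsilon$. We claim that $\1_{\Omega'}(\bR_0)_\Lambda$ is almost bounded, for an event $\Omega'\subset\Omega$ of probability $1-o(1)$.

If $|z|<1$, then $\omega>0$ and $\|(\bR_0)_B\|\le1/\omega$. So $(\bR_0)_\Lambda$ is bounded on $\Omega$, by \eqref{eq:obsR}.

If $|z|>1$, then $\omega=0$, and we must consider $G^0=(Y^0)^{-1}$. If $n\le10b\log^2W$, let $J$ contain all indices. Otherwise, let $J$ extend $\Lambda$ by $b\lceil\log^2W\rceil$ on each side, as far as possible. By Lemma \ref{lem:powers} and the Neumann series, $((Y_J^0)^{-1})_\Lambda$ is almost bounded on an event of probability $1-o(1)$. Let $\partial$ be the set of indices outside $J$ within distance $b$ of $J$. Then
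\begin{equation}\label{eq:geo}
(G^0)_J-(Y_J^0)^{-1}=(Y_J^0)^{-1}Y^0_{J\partial}\,(G^0)_\partial\,Y^0_{\partial J}(Y_J^0)^{-1}.
\end{equation}
The set $\partial$ has at most two components $\partial_\pm$. The inverse of $(G^0)_\partial$ is a Schur complement. Its diagonal blocks are $M_{\partial_\pm}$ plus matrices independent of $M_{\partial_\pm}$. Its off-diagonal blocks are sums of products of two blocks of $M$ with a corner block $T$, as in Lemma \ref{lem:trans}, of a chain joining $\partial_-$ to $\partial_+$. Lemmas \ref{lem:anti}(b) and \ref{lem:trans}(b) thus give $\|(G^0)_\partial\|\le W^3$ with probability $1-o(1)$. After restriction to $\Lambda$, the outer factors in \eqref{eq:geo} have norm $O(e^{-c\log^2W})$, by Lemma \ref{lem:powers}. This proves the claim.

\emph{Step 4: removing $\eta$ up to a small rank.} In Steps 4 and 5 we take $\eta=\eta_L=e^{-L^2}$, and let $n\to\infty$ and then $L\to\infty$. Call a random matrix $X$
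\begin{itemize}
\item \emph{small} if for each $\epsilon>0$ there is $c>0$ with $\Pb(s_{[\epsilon]}(X)>e^{-cL})\to0$;
\item \emph{tame} if $\Pb(s_{[\epsilon]}(X)>e^{cL})\to0$ for all $\epsilon,c>0$.
\end{itemize}
By Weyl's inequalities, both classes are closed under sums, and the product of a tame and a small matrix is small. If $X^{-1}$ is tame and $X'$ is small, then $(X+X')^{-1}$ is tame. By \eqref{eq:dyadic} and Lemma \ref{lem:res}(a), a principal submatrix of $\bG_\eta$ of size $O(W)$ has expected trace norm $O(L^2W)$. So it is tame, and so is its $\E_\Gamma$-average. We claim that
\begin{equation}\label{eq:small}
(\bG_\eta-\bG_0)_\Lambda\ \text{is small}.
\end{equation}

Suppose that $\nu>0$. By Lemma \ref{lem:res}(a), the expected number of singular values of $Y$ below $\eta^{1/3}$ is $O(\eta^{1/3}W)$. The others contribute at most $\eta^{1/3}$ to the norm of $\bG_\eta-\bG_0$. This gives \eqref{eq:small}.

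Suppose that $\nu=0$. Let $J$ extend $\Lambda$ by an interval $J_\pm$ of length $Lb$ on each side. Define $\partial$ as above, and put $\bG^J_\eta=(\CH(Y_J)-i\eta)^{-1}$. By Lemma \ref{lem:prod}(a) and the choice of $\eta$, the difference $\bG_\eta^J-\bG_0^J$ is small. A block of $Y_J^{-1}$ between $\Lambda$ and the $b$ outermost indices of $J_\pm$ is a product of $(Y_J^{-1})_\Lambda$, a block of $M$, and $T_{J_\pm}$. It is small by Lemmas \ref{lem:prod}(a) and \ref{lem:trans}(a).

Now apply the identity \eqref{eq:geo} to $\bG_\eta$ and to $\bG_0$, and restrict to $\Lambda$. We have just shown that the outer factors are small. The middle factor $(\bG_\eta)_\partial$ is tame. So is $(\bG_0)_\partial$: in the Schur complement described after \eqref{eq:geo}, the diagonal blocks have tame inverses by Lemma \ref{lem:anti}(b), and the off-diagonal blocks are small by Lemma \ref{lem:trans}(a). Hence both $\bG_\eta$ and $\bG_0$ differ from $\bG_0^J$ on $\Lambda$ by small matrices, which proves \eqref{eq:small}.

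\emph{Step 5: comparison of $\E_\Gamma\bG_\eta$ with $\bR_0$.} Gaussian integration by parts gives
\[
\E_\Gamma[\CH(\Gamma)\bG_\eta]=-\frac\theta m\,\E_\Gamma\Big[\diag\big(\tr(\bG_\eta^{22})_B\,P_B,\ \tr(\bG_\eta^{11})_B\,P_B\big)\bG_\eta\Big].
\]
By Lemma \ref{lem:res}(a), it follows that $\|\E_\Gamma\bG_\eta-\bR_\eta\|\to0$ in probability for fixed $\eta$. In particular, $(\bR_\eta)_\Lambda$ is tame. The matrix $K_\eta=\CH(\Gamma)+i\theta v_\eta P_B$ is supported on $B$, and $\bR_\eta^{-1}=\bG_\eta^{-1}-K_\eta$. Hence
\[
\bR_\eta-\bR_0=(1+\bR_\eta K_\eta)(\bG_\eta-\bG_0)(1+K_0\bR_0)+\bR_\eta(K_\eta-K_0)\bR_0.
\]
By Step 3, \eqref{eq:small} and $\|K_\eta-K_0\|=O(\eta)$, we conclude that
\begin{equation}\label{eq:small2}
(\bR_\eta-\bR_0)_\Lambda\quad\text{and}\quad(\E_\Gamma\bG_\eta-\bR_0)_\Lambda\quad\text{are small}.
\end{equation}

Let $a_j$ be the singular values of $A$, and put $\chi(t)=\frac\theta m\sum_j(a_j^2+t)^{-1}$. We have
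\[
\frac{\theta v_\eta}{2m}\|(\bR_\eta)_B\|_{\HS}^2\le\frac1{2m}\Im\tr(\bR_\eta)_B=v_\eta+o(1)
\]
in probability. If $|z|<1$, then $(\bR_\eta)_B$ and $(\bR_0)_B$ are uniformly bounded, so the equality and \eqref{eq:small2} give $\chi(\omega^2)\to1$. If $|z|>1$, the inequality and \eqref{eq:small2} give $\chi(t)\le1+o(1)$ for each $t>0$. Also, $(1/\chi)'\ge1/\theta$ by Cauchy--Schwarz. Inserting the weights $E_j$ of Lemma \ref{lem:gin} changes $\chi(t)$ by $O(m^{-1/2})$ in $L^2$, for fixed $t>0$. So in both cases the variable $t_*$ of that lemma tends to $\omega^2$ in probability. Since $t_*\le\frac\theta m\sum E_j$, it converges in every $L^q$.

\emph{Step 6: conclusion.} Let $\psi_j$ and $\psi_{\omega,j}$ be the entries of $\psi$ and $\psi_\omega$ in the singular bases of $A$. On $\Omega$,
\[
\|\CA[\psi]-\CA[\psi_\omega]\|_{\HS}^2\le C\sum_j(1+a_j^2)^2|\psi_j-\psi_{\omega,j}|^2.
\]
We show that the sum has expectation $o(W)$ on $\Omega'$. Let $\E'$ denote expectation over the $E_j$. If $\omega>0$, the sum is at most
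\[
C\sum_j\Big(\E'\frac{E_ja_j|t_*-\omega^2|}{a_j^2+t_*}\Big)^2\le C\sum_j\E'\big[E_j|t_*-\omega^2|^2\big]\,\E'\frac{E_j}{a_j^2+t_*}\le\frac{Cm}\theta\big(\E'|t_*-\omega^2|^4\big)^{1/2},
\]
which suffices. If $\omega=0$, then $0\le a_j^{-1}-\psi_j\le\min(a_j^{-1},a_j^{-3}\E'[E_jt_*])$. The terms with $a_j\ge\delta$ contribute $o(W)$ for each $\delta>0$. By Step 3, the other terms contribute an arbitrarily small multiple of $W$ when $\delta$ is small.

Using Step 2 on $\Omega\setminus\Omega'$, we obtain $\tn{\1_\Omega\E_\Gamma G_\Lambda-\1_{\Omega'}(\bR_0^{21})_\Lambda}\to0$. So for fixed $\eta$, the matrix $X=\1_\Omega\E_\Gamma(G-G_\eta)_\Lambda$ is almost bounded. By \eqref{eq:small2}, for every $\epsilon>0$,
\[
s_{[\epsilon]}\big(X-\1_\Omega\E_\Gamma(G_{\eta_L}-G_\eta)_\Lambda\big)\to0\quad\text{in probability}.
\]
As $X$ is almost bounded, neither its top $\epsilon W$ singular values (for $\epsilon\downarrow0$) nor events of vanishing probability contribute to $\limsup\tn X$. Weyl's inequality and \eqref{eq:cauchy} now give (b).
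\end{proof}

\subsection{Proof of Proposition \ref{prop:mart}}
Cut the indices into consecutive intervals $I_1,\dots,I_N=I$ of length $b$, the first possibly shorter. Then $N\le Cn/W$. Let $\CF_a$ be generated by the rows in $I_1\cup\dots\cup I_a$, with the Ginibre block on $B_*$ subtracted. Let $\Phi$ be one of $F$, $F_\eta$, $F-F_\eta$. Then
\[
\Var\Phi^\flat=\sum_{a=1}^N\E d_a^2,\qquad d_a=\E[\Phi|\CF_a]-\E[\Phi|\CF_{a-1}].
\]
Fix $a$. We make two modifications, each of which changes $d_a$ by $o(1)$ in $L^2$.

First, if $a\le N-2$, choose an interval $B\subset I_{a+1}$ of length $m$, and replace the $x_{ij}$ on $B\times B$ by copies of $\tilde x$. This is allowed by Proposition \ref{prop:swap} for $F$, and by Taylor expansion for $F_\eta$. If $a\ge N-1$, take $B=B_*$. In either case there is now a Ginibre block $\Gamma$ on $B$ which is independent of $\CF_a$.

Second, add to each $x_{ij}$ with $i\in I_a$ an independent complex Gaussian of variance $W^{-10}$, not included in $\CF_a$. By Lemma \ref{lem:anti}(d), this changes $\Phi$ by $O(W^2W^{-5/2})$ in $L^2$. The matrix remains standard.

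Now $\E[\Phi|\CF_a]$ is a smooth function of the rows in $I_a$, and the Poincar\'e inequality gives
\[
\E d_a^2\le\frac CW\sum_{i\in I_a}\ \sum_{j:\,d(i,j)\le b}\E\Big|\E\Big[\frac{\partial\Phi}{\partial M_{ij}}\,\Big|\,\CF_a\Big]\Big|^2.
\]
Let $\Omega$ be as in Lemma \ref{lem:key}. As a function of $M_{ij}$, the entry $G_{ji}$ is zero or of the form $1/(M_{ij}-\zeta)$. The added noise therefore gives $\E[|G_{ji}|^{3/2}|\CF_a]\le W^C$. By H\"older's inequality,
\[
\big|\E[G_{ji}\1_{\Omega^c}|\CF_a]\big|\le W^C\,\Pb(\Omega^c|\CF_a)^{1/3},
\]
so $\Omega^c$ contributes $o(1)$. On $\Omega$ we average over $\Gamma$ first and use Jensen's inequality. For $\Phi=F-F_\eta$ this gives
\[
\E d_a^2\le C\tn{\1_\Omega\E_\Gamma(G-G_\eta)_\Lambda}^2+o(1),
\]
and likewise for $F$ and $F_\eta$. The proposition follows from Lemma \ref{lem:key}. In the non-periodic case, for the $o(N)$ values of $a$ excluded from part (b), we treat $F$ and $F_\eta$ separately by part (a). \qed

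\subsection{Proof of Proposition \ref{prop:last}}
Write $B=B_*$. Let $Z=Y_I-\Sigma$ be the Schur complement of $Y$ on $I$, and let $V$ be a $b\times m$ isometry onto the kernel of $Z_{I\setminus B,I}$. Primes refer to $z'$. The matrix $M_{BI}$ has a component with i.i.d.\ Gaussian entries of variance $\theta_0/m$, of which $\Gamma$ is a part. Condition on everything except this component. Then $F(z)$ equals $\log|\det(Z_{BI}V)|^2$ plus a constant. In the notation of Lemma \ref{lem:cov}, the quantity to be bounded is the expectation of
\[
\mathcal C(V^*V')-\mathcal C\big(V^*(1-\tfrac\theta{\theta_0}P_B)V'\big).
\]
This difference is always $O(\log W)$. We shall prove that w.o.p.
\begin{equation}\label{eq:angle}
\|u-u'\|\ge c|z-z'|^2\qquad\text{for all unit vectors }u\in\operatorname{ran}V,\ u'\in\operatorname{ran}V'.
\end{equation}
For $0\le D\le1$ we have $\Re\langle u,Du'\rangle\le\frac14\|u+u'\|^2$. So \eqref{eq:angle} gives $\|V^*DV'\|\le1-c|z-z'|^4$, and Lemma \ref{lem:cov} finishes the proof.

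We first show that $Z-Z'$ has many large singular values. We have $Z-Z'=(z'-z)-M_{I\partial}\Xi$, where $\partial$ is as in \eqref{eq:self} and $\Xi$ is independent of the rows in $I$. By \eqref{eq:self}, w.o.p.\ there is a $b\times k$ isometry $U$, determined by $\Xi$, with $k\ge0.9b$ and $\|\Xi U\|\le C$. By the Cauchy--Binet formula, some $k\times k$ minor of $U$ has modulus at least $2^{-b/2}$. By Lemma \ref{lem:anti}(a), the same minor of $(Z-Z')U$ is w.o.p.\ at least $(c|z-z'|)^k$ in modulus. Since $\|(Z-Z')U\|\le C$, at least $k/2$ singular values of $Z-Z'$ exceed $c|z-z'|^2$.

Next, condition on the entries outside $I\times I$. By \eqref{eq:self}, w.o.p.\ there is an orthogonal projection $\CP$ on $\C^I$ of corank at most $b/50$ with $\CP P_B=0$ and $\|\CP\Sigma\|,\|\CP\Sigma'\|\le C$. Let $\mathcal E$ be spanned by the right singular vectors of $\CP(Z-Z')$ with singular values below $c|z-z'|^2$. Then $\dim\mathcal E\le3b/4$. As in \eqref{eq:ball}, a fixed unit vector $e$ satisfies
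\[
\Pb\big(\|\CP Ze\|\le2\delta,\ \|M_I\|\le C\big)\le C^W\delta^{2b-b/25}.
\]
The unit sphere of $\mathcal E$ has a $c\delta$-net with $C^W\delta^{-3b/2}$ points. Taking $\delta$ to be a small constant, we see that w.o.p.\ $\|\CP Ze\|\ge\delta\|e\|$ for all $e\in\mathcal E$.

Finally, write $u=e+e^\perp$ with $e\in\mathcal E$ and $e^\perp\perp\mathcal E$. Since $\CP Zu=0$, we have $\delta\|e\|\le C\|e^\perp\|$, so $\|e^\perp\|\ge c$. Since also $\CP Z'u'=0$,
\[
c|z-z'|^2\le\|\CP(Z-Z')u\|=\|\CP Z'(u-u')\|\le C\|u-u'\|.
\]
This proves \eqref{eq:angle}. \qed

\section{Calculation of the variance}\label{sec:var}

In this section $\eta,\eta'>0$ are fixed, so the entries of the resolvents have bounded derivatives of every order. For full matrices, calculations like the following one appear in \cite{CES}.

\subsection{One and two resolvents}

\begin{lem}\label{lem:res}
\begin{enumerate}[(a)]
\item Let $M$ be an admissible matrix of any size $N$, whose variances have all row and column sums equal to $1+o(1)$. Then $(\bG_\eta)_{\{i\}}\to\bm$ in $L^2$, uniformly in $i$. Moreover, $\E F_\eta/N\to U_\eta(z):=-\log q-v^2$.
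\item Let $M,M'$ be standard and periodic. Suppose that the pairs $(M_{ij},M'_{ij})$ are independent, $\E M_{ij}M_{ij}'=0$ and $\E M_{ij}\overline{M'_{ij}}=Q_{ij}+o(1/W)$, where $Q$ is symmetric and $0\le Q_{ij}\le S_{ij}$. Let $G'_{\eta'}$ be formed from $M'-z'$, and let $\CK=\CK_{\eta,\eta'}(z,z')$. Then
\[
\max_j\sum_i\Big|\E(G_\eta)_{ji}\overline{(G'_{\eta'})_{ji}}-\sum_{k\ge1}(\CK^k)_{22}(Q^{k-1})_{ji}\Big|\to0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $\bG=\bG_\eta$. The definition of $\bm$ gives
\begin{equation}\label{eq:dyson}
\bG=\bm-\bm(\CH(M)+iv)\bG.
\end{equation}
Let $\CS_Q[X]$ be the diagonal matrix whose $i$th entries in the two copies are $\sum_jQ_{ij}X^{22}_{jj}$ and $\sum_jQ_{ji}X^{11}_{jj}$. Write $\CS$ for this map with the variance matrix of $M$ in place of $Q$. By (P1), each entry of $\bG$ has variance $O(1/W)$.

(a) A Taylor expansion in each entry of row or column $i$ gives
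\[
\E(\CH(M)\bG)_{\{i\}}=-\E(\CS[\bG]\bG)_{\{i\}}+O(W^{-1/2}).
\]
By \eqref{eq:dyson}, the quantity $\delta=\max_i\|\E\bG_{\{i\}}-\bm\|$ satisfies $\delta\le\eta^{-2}\delta+o(1)$. So $\delta\to0$ for $\eta>2$. Since $\bm$ is real analytic in $\eta$, Vitali's theorem extends this to all $\eta>0$. The limit of $\E F_\eta/N$ follows by integration from $\eta=\infty$, because $\partial_\eta F_\eta=\Im\tr\bG$ and $\partial_\eta U_\eta=2v$.

(b) Let $D$ be diagonal, equal to a vector $d$ with $\|d\|_\infty\le1$ on the first copy and to zero on the second. Put $X=\bG D\bG'$. The same expansion gives
\[
\E(\CH(M)X)_{\{i\}}=-\E\big(\CS[\bG]X+\CS_Q[X]\bG'\big)_{\{i\}}+o(1).
\]
By \eqref{eq:dyson} and (a), $\E X_{\{i\}}=\bm(D+\CS_Q[\E X])_{\{i\}}\bm'+o(1)$. Thus the diagonal $t$ of $\E X$ satisfies
\[
t=(\CK\otimes1)\tbinom0d+(\CK\otimes Q)t+o(1)\qquad\text{in }\ell^\infty.
\]
By \eqref{eq:Knorm}, $\CK\otimes Q$ is a strict contraction on $\ell^\infty$ for large $n$. Solve by the Neumann series, take the second component, and take the supremum over $d$.
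\end{proof}

\subsection{The covariance kernel}
Let $M$ be the periodic matrix of Proposition \ref{prop:reg}, and let $\CK=\CK_{\eta,\eta}(z,z')$. Form $M'$ by resampling each entry with probability $1-\rho$. The Hoeffding decomposition gives
\[
\Cov(F_\eta(z),F_\eta(z'))=\int_0^1\sum_{i,j}\E\Cov_{ij}\,d\rho.
\]
Here the two functions are evaluated at $M$ and $M'$, with both $(i,j)$ entries replaced by one fresh copy $\xi$ of $M_{ij}$, and $\Cov_{ij}$ is their covariance over $\xi$.

Let $\gamma$ and $h$ be the values of $(G_\eta)_{ji}$ and $-\bG^{11}_{ii}\bG^{22}_{jj}$ at $\xi=0$. Then
\begin{align*}
F_\eta&=F_\eta|_{\xi=0}+2\Re(\gamma\xi)+h|\xi|^2-\Re(\gamma^2\xi^2)+O(|\xi|^3),\\
(G_\eta)_{ji}&=\gamma+h\bar\xi-\gamma^2\xi+O(|\xi|^2).
\end{align*}
By Lemma \ref{lem:res}(a), $h\to v^2$ in $L^2$. On average over the band, we have $\E|\gamma|^2=O(1/W)$ because $\|G_\eta\|\le1/\eta$, and $|\E\gamma|=o(W^{-1/2})$ by Lemma \ref{lem:res}(b) with $Q=0$. So $|\E\gamma h'|=o(W^{-1/2})$ on average, and the third moments of $\xi$ do not contribute. Up to errors whose average over the band is $o(W^{-2})$,
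\begin{align*}
\E\Cov_{ij}&=2S_{ij}\Re\E\gamma\bar\gamma'+(\E|x|^4-1)S_{ij}^2v^2v'^2\\
&=2S_{ij}\Re\E(G_\eta)_{ji}\overline{(G_\eta')_{ji}}+(\E|x|^4-1-2\rho)S_{ij}^2v^2v'^2.
\end{align*}
Apply Lemma \ref{lem:res}(b) with $Q=\rho S$. We have $2\Re(\CK^k)_{22}=\tr\CK^k$, and $\frac Wn\tr S^k\to\tau_k$ by Riemann summation, as in \cite{Jana}. Hence
\begin{equation}\label{eq:coveta}
\frac Wn\Cov(F_\eta(z),F_\eta(z'))\to\sum_{k\ge1}\frac{\tau_k}k\tr\CK^k+\kappa_4\tau_2v^2v'^2.
\end{equation}

For the Ginibre block, use Gaussian interpolation and Lemma \ref{lem:res}(b) with $Q_t=S-\frac tm\1_{B_*}\1_{B_*}^t$, $0\le t\le\theta$. This gives
\[
\E(F_\eta-F_\eta^\flat)(z)\,(F_\eta-F_\eta^\flat)(z')=\sum_{k\ge1}\frac{\tr\CK^k}k\,(\tr S^k-\tr Q_\theta^k)+o(1).
\]
After multiplication by $W/n$, this is asymptotically at most $2\sum_k\|\CK\|^k\min(\theta,\tau_k/k)$ in modulus.

By \eqref{eq:Knorm}, both series are dominated by $2\sum_k(1-c(|z|-|z'|)^2)^k\tau_k/k$, uniformly in $\eta$. This majorant is $|\mu|\otimes|\mu|$-integrable in the setting of either theorem. Dominated convergence gives the limits $\eta\downarrow0$ and $\theta\downarrow0$ in Proposition \ref{prop:reg}, with $V_\eta$ the integral of the right side of \eqref{eq:coveta}.

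\subsection{Gaussianity}
We follow the method of \cite{AZ}. Write $F_\eta=\tr\varphi(\CH(Y))$ with $\varphi(t)=\frac12\log(t^2+\eta^2)$. For a polynomial $\pi$, (P1) gives
\[
\frac Wn\Var\tr(\varphi-\pi)(\CH(Y))\le\frac Cn\E\tr|\varphi'-\pi'|^2(\CH(Y)).
\]
By (P2), $\limsup_n\frac1n\E\tr\CH(Y)^{2k}\le C^{2k}$ for every $k\geq1$. So the right side can be made asymptotically as small as we wish. It remains to show that joint cumulants of order $p\ge3$ of traces of words in $M,M^*$ are $O(nW^{-3/2})$, which is $o((n/W)^{p/2})$.

Expand such a cumulant over $p$ closed walks of total length $\ell$. In a nonzero term, each undirected edge is crossed at least twice, and the walks cannot be split into two edge-disjoint families. A shape with $V$ vertices and $E$ edges contributes $O(nW^{V-1-\ell/2})$. So we need $V<\ell/2$.

If the graph is a tree, each walk crosses each of its edges an even number of times. Then $\ell\ge2E+2(p-1)$, so $V=E+1<\ell/2$. Otherwise $V\le E\le\ell/2$. Equality means that there is exactly one cycle and that every edge is crossed exactly twice. A shared edge then lies on the cycle, and the two walks sharing it both cross every edge of the cycle. No third walk can share an edge, which contradicts $p\ge3$. This completes the proof of Proposition \ref{prop:reg}. \qed

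\appendix
\section{Inverses of band matrices}\label{app:inv}

Throughout this appendix $M$ is admissible. We begin with anti-concentration estimates. A row-by-row argument like the one in part (a) is used in \cite{HS}.

\begin{lem}\label{lem:anti}
Let $A$ and $A'$ be deterministic matrices, and let $B$ be an interval with $|B|\le b$.
\begin{enumerate}[(a)]
\item Let $X$ be a submatrix of $M$ with $N$ rows, and let $D=\det(A+XA')\not\equiv0$. Then $\Pb(|(\log|D|)^\circ|>\epsilon N)\le2e^{-c_\epsilon N}$. Multiplying the entries in $k$ rows of $X$ by bounded nonnegative factors increases $\E\log|D|$ by at most $Ck$. In particular, $\E\log|D|\ge\log|\det A|-CN$.
\item The $L^{\lceil k/2\rceil}$ norm of $s_k((A+M_B)^{-1})$ is at most $C(W/k)^2$.
\item If $\eta=W^{-1-\epsilon}$, then $\E\log\det(1+\eta^2|(A+M_B)^{-1}|^2)\le CW^{-2\epsilon}\log W$.
\item Adding an independent complex Gaussian of variance $\delta^2/W$ to one entry in the band changes $\log|\det(A+M)|$ by $O(\sqrt\delta)$ in $L^2$.
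\end{enumerate}
\end{lem}

\begin{proof}
(a) As a function of one row, $D=a+\sum c_jx_j$. By (P4) and Chebyshev's inequality, the expectations of $|D|^{\pm1}$ over this row are at most $C(|a|+\|c\|)^{\pm1}$. So $\log|D|-\log(|a|+\|c\|)$ has a bounded exponential moment. This gives the comparison. It also bounds the exponential moments of the increments of the row martingale, which gives the concentration.

(b) Let $j=\lceil k/2\rceil$, and delete $j-1$ rows of $A+M_B$. Let $d_i$ be the distance from a remaining row to the span of the other remaining rows. By interlacing and the negative second moment identity \cite[Lemma A.4]{TV1},
\[
s_k((A+M_B)^{-1})^2\le j^{-1}\sum_id_i^{-2}.
\]
Now $d_i$ is the length of the projection of row $i$ onto an independent space of dimension $j$. An isometry onto this space has a $j\times j$ minor of squared modulus at least $\binom Wj^{-1}$. Conditioning on the other coordinates, we get
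\[
\Pb(d_i\le t)\le\binom Wj\frac{(CWt^2)^j}{j!}\le\Big(\frac{CWt}j\Big)^{2j}.
\]
The claim follows from Minkowski's inequality, or from subadditivity of the square root if $j=1$.

(c) Take $j=1$ above. By Hadamard's inequality, the determinant is at most $\prod_i(1+\eta^2d_i^{-2})$. By (P4), $\Pb(d_i\le t)\le CWt^2$. Integrating gives the claim.

(d) The determinant is affine in the entry. Use $(\log|a|-\log|a'|)^2\le|a-a'|(|a|^{-1}+|a'|^{-1})$ and the bounded density.
\end{proof}

\begin{lem}\label{lem:prod}
Let $J$ be a chain, let $\Lambda\subset J$ be an interval with $|\Lambda|\le LW$, where $1\le L\le W$, and put $X=(Y_J^{-1})_\Lambda$.
\begin{enumerate}[(a)]
\item For fixed $L$ and $\epsilon\in(0,1)$, we have $s_{[\epsilon]}(X)\le(CL/\epsilon)^{CL}$ w.o.p.
\item For fixed $L$, there is $p\in(0,1)$ with $\E\tr|X|^p\le C_LW$.
\item The $L^2$ norm of $\log^+\|X\|$ is $O(L\log W)$.
\end{enumerate}
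\end{lem}

\begin{proof}
Cut $J$ into blocks of length $b$, the last possibly shorter, so that $Y_J$ is block tridiagonal. For blocks $\alpha<\beta$,
\[
(Y_J^{-1})_{\alpha\beta}=-(Y_J^{-1})_{\alpha\alpha}\,M_{\alpha,\alpha+1}\,(Y_{J'}^{-1})_{\alpha+1,\beta},
\]
where $J'$ is the union of the blocks after $\alpha$. A similar formula holds for $\alpha>\beta$. So each of the $O(L^2)$ relevant blocks is a product of $O(L)$ factors. Each factor is a block of $M$, or has the form $(A+M_B)^{-1}$ with $A$ independent of $M_B$. Now apply (P2), Lemma \ref{lem:anti}(b) and Weyl's inequalities. For (a), take $k\approx\epsilon W/(CL^3)$. For (b), use all $k$ and H\"older's inequality. For (c), take $k=1$.
\end{proof}

The next lemma is a path count in the manner of \cite{BY}.

\begin{lem}\label{lem:powers}
Suppose that $\E|M_{ij}|^2\le(1+o(1))S_{ij}$. Let $r>1$ and $|J|\le W^2$. For $p\le\lceil\log^2W\rceil$, each row of $M_J^p$ has mean square norm at most $2(1+o(1))^p$. With probability $1-O(W^{-2})$, we have $\|M_J^p\|\le W^2r^p$ for all $p$.
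\end{lem}

\begin{proof}
The mean square is a sum over pairs of walks of length $p$ with the same endpoints, in which every directed edge is used at least twice. Suppose that there are $p+1-g$ vertices. Then there are between $p-g$ and $p$ edges. So at most $g$ edges lead to an old vertex when first used, and the multiplicities exceed two by at most $2g$ in total. At most one vertex has no outgoing edge. Hence at most $2g$ edges, and at most $6g$ steps, leave vertices of out-degree at least two.

Record the times and endpoints of these at most $7g$ exceptional steps. Any other step repeats the earlier exit from the current vertex if there is one, and goes to a new vertex otherwise. So there are at most $(5p^2)^{7g}$ shapes. Summing over labels along a spanning tree and using (P1), each shape contributes at most $(1+o(1))^p(Cp^6/W)^g$. Summing over $g$ proves the first claim.

By Markov's inequality, with probability $1-O(W^{-2})$ we have $\|M_J^p\|\le W^2r^{p/2}$ for all $p\le\lceil\log^2W\rceil$. Submultiplicativity gives the second claim.
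\end{proof}

For a chain $J$, let $T_J$ denote either of the two $b\times b$ blocks of $Y_J^{-1}$ between the first $b$ and the last $b$ indices of $J$.

\begin{lem}\label{lem:trans}
Let $\ell=|J|/b$.
\begin{enumerate}[(a)]
\item Let $M_J$ be standard. For each $\epsilon>0$ there are $c,\ell_0>0$ such that $s_{[\epsilon]}(T_J)\le e^{-c\ell}$ w.o.p., uniformly in $\ell\ge\ell_0$.
\item Let $\E|M_{ij}|^2\le(1+o(1))S_{ij}$, and fix $|z|>1$. There is $c>0$ such that $\|T_J\|\le e^{-c\ell}$ with probability $1-o(1)$, uniformly in $\ell\ge\log^2W$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $N=|J|$. The function $U_0$ from Lemma \ref{lem:res}(a) equals $|z|^2-1$ on $\D_1$ and $\log|z|^2$ outside, and $0\le U_\eta-U_0\le2\eta$. We first show that for $\delta>0$ and $\ell\ge\ell_0(\delta)$, w.o.p.
\begin{equation}\label{eq:lower}
\log|\det Y_J|^2\ge N(U_0(z)-\delta).
\end{equation}
As in \cite{Han1}, the long chain is compared with short ones. Cut $J$ into pieces of length between $Lb$ and $2Lb$, and delete the entries joining different pieces. On a piece $\{1,\dots,k\}$, reflect the profile at the ends. That is, rescale the entries to have variances
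\[
\frac1W\Big[w\Big(\frac{i-j}W\Big)+w\Big(\frac{i+j-1}W\Big)+w\Big(\frac{2k+1-i-j}W\Big)\Big].
\]
This profile has the same support as before, and its row and column sums are $1+o(1)$. By Lemma \ref{lem:anti}(a), these changes increase $\E\log|\det Y_J|$ by at most $CN/L$. On each piece, Lemmas \ref{lem:res}(a) and \ref{lem:prod}(b) give $\E F/k\ge U_\eta-C_L\eta^p-o(1)$. Take $L$ large and then $\eta$ small. The concentration in Lemma \ref{lem:anti}(a) yields \eqref{eq:lower}.

Next we use an imaginary gauge transformation \cite{HN}. Let $Y^g=DY_JD^{-1}$ with $D=\diag(e^{gj/W})$ and $|g|\le1$. Close its band into a periodic one with the same profile $w(t)e^{2gt}$. This changes the expected regularized log-determinant by $O(W/\eta)$. Since $w$ is even, the new row and column sums are $\int w(t)e^{2gt}dt+o(1)=1+O(g^2)$. Take $\eta=\delta=g^2$. For $\ell\ge\ell_0(g)$, Lemma \ref{lem:res}(a) after scaling, together with (P1), gives w.o.p.
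\[
\log\det(|Y^g|^2+\eta^2)\le N(U_0(z)+Cg^2).
\]
Since $\det Y^g=\det Y_J$, we deduce from \eqref{eq:lower} that
\[
\big(\eta\,s_{[\epsilon]}((Y^g)^{-1})\big)^{2\epsilon W}\le\det(1+\eta^2|Y^g|^{-2})\le e^{Cg^2N}.
\]
For the appropriate sign of $g$, we have $s_{[\epsilon]}(T_J)\le e^{-|g|(N-2b)/W}s_{[\epsilon]}((Y^g)^{-1})$. Choosing $|g|=\epsilon/(2C)$ proves (a).

(b) Suppose first that $\ell\le3\log^2W$. Lemma \ref{lem:powers} and the Neumann series give $\|T_J\|\le e^{-2c\ell}$ with probability $1-O(W^{-2})$. With Lemma \ref{lem:prod}(c), this gives $\E(\log\|T_J\|+2c\ell)_+\le1$.

If $J$ consists of consecutive intervals $J_1,B,J_2$ with $|B|=b$, then $T_J$ is a product of $T_{J_1}$, $T_{J_2}$, $(Y_J^{-1})_B$ and two blocks of $M$. Use this repeatedly to cut a general $J$ into chains of the length just treated. Each cut costs $O(\log W)$ in expected $\log^+$ norm. So $\E(\log\|T_J\|+2c\ell)_+\le C\ell/\log W$, and Markov's inequality completes the proof.
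\end{proof}

Let $\Lambda$ be an interval with $b\le|\Lambda|\le CW$, and suppose that $M$ is standard outside $\Lambda\times\Lambda$. Let $\partial$ be the set of indices outside $\Lambda$ within distance $b$ of it. The Schur complement of $Y$ on $\Lambda$ is
\[
Z=Y_\Lambda-\Sigma,\qquad\Sigma=M_{\Lambda\partial}(Y_{\Lambda^c}^{-1})_\partial M_{\partial\Lambda},
\]
and $\Sigma$ is independent of $M_\Lambda$. The set $\Lambda^c$ consists of at most two uncoupled chains. Apply Lemma \ref{lem:prod}(a) to short chains and to diagonal corner blocks, and Lemma \ref{lem:trans}(a) to the remaining blocks. We find that for every $\epsilon>0$, w.o.p.
\begin{equation}\label{eq:self}
s_{[\epsilon]}\big((Y_{\Lambda^c}^{-1})_\partial\big)+s_{[\epsilon]}(\Sigma)\le C_\epsilon.
\end{equation}

The last lemma says that an approximate null vector of $Z$ cannot vanish on a block. Net arguments of this kind for structured matrices appear in \cite{Cook}.

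\begin{lem}\label{lem:obs}
In this setting, let $B\subset\Lambda$ be an interval with $|B|\ge cW$. Then w.o.p.
\[
\|u\|\le C(\|Zu\|+\|P_Bu\|)\qquad\text{for all }u\in\C^\Lambda,
\]
and likewise for $Z^*$. On this event, for $0<\eta\le1$, the matrix $\bR=(\CH(Y)-i\eta P_B)^{-1}$ and its adjoint satisfy
\begin{equation}\label{eq:obsR}
\|\bR_\Lambda y\|\le C(\|y\|+\|\bR_{B\Lambda}y\|)\qquad\text{for all }y.
\end{equation}
The same holds if one index of $B$ is deleted.
\end{lem}

\begin{proof}
Cut $\Lambda$ into boundedly many consecutive pieces $\alpha$ of length $k$ or $k+1$, with $k\le\min(|B|,b)/4$. One piece lies in $B$, and all entries between equal or adjacent pieces lie in the band. Condition on $\Sigma$. By \eqref{eq:self}, w.o.p.\ there is a projection $\CP$ of corank at most $k/2$ with $\|\CP\Sigma\|\le C$. Since $\|\CP Z\|\le C$ w.o.p., it suffices to bound $\|\CP Zu\|$ below on unit vectors with $P_Bu=0$.

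For such a vector and small $\delta>0$, put $t_\alpha=\max(\|P_\alpha u\|,\delta)$ and $r_\alpha=\max_{|\beta-\alpha|\le1}t_\beta$. If $r_\alpha>\delta$, the coordinates of $M_\Lambda u$ in $\alpha$ have densities at most $CW/r_\alpha^2$, by (P4). All coordinates are independent. If $\|\CP Zu\|\le2\delta$ and $\|M_\Lambda\|\le C$, then $M_\Lambda u$ lies in a fixed union of $(C/\delta)^k$ balls of radius $3\delta$. Therefore
\begin{equation}\label{eq:ball}
\Pb\big(\|\CP Zu\|\le2\delta,\ \|M_\Lambda\|\le C\big)\le C^W\delta^{-k}\prod_\alpha(\delta/r_\alpha)^{2k}.
\end{equation}
The vectors with given dyadic sizes of the $t_\alpha$ have a $c\delta$-net with $C^W\prod_\alpha(t_\alpha/\delta)^{2k+2}$ points. Moreover $\prod_\alpha t_\alpha/r_\alpha\le C\delta$, by telescoping from the piece in $B$ to a piece with maximal $t_\alpha$. The union bound thus gives $C^W\delta^{k-C}$, with $C$ independent of $\delta$. This is at most $e^{-W}$ for a small constant $\delta$.

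The same proof applies to $Z^*$. Deleting an index only increases the corank of $\CP$ by one. Finally, \eqref{eq:obsR} follows from $\CH(Z)\bR_\Lambda=1+i\eta P_B\bR_\Lambda$.
\end{proof}

\section{The deformed Ginibre matrix}\label{app:gin}

We derive the following formula from the classical moments of the noncentral Wishart determinant. We have not found it in this form in the literature.

\begin{lem}\label{lem:gin}
Let $A$ be an invertible $m\times m$ matrix with singular values $a_j$, and let $\Gamma$ have i.i.d.\ complex Gaussian entries of variance $\theta/m$. Let $E_1,\dots,E_m$ be independent exponential variables of mean one. Then
\begin{equation}\label{eq:exact}
\E\log|\det(A+\Gamma)|^2=\E\max_{t\ge0}\Big[\sum_{j=1}^mE_j\log(a_j^2+t)-\frac{mt}\theta\Big].
\end{equation}
The maximizer $t_*$ is the least $t\ge0$ with $\frac\theta m\sum_jE_j/(a_j^2+t)\le1$. In the singular bases of $A$, the matrix $\psi=\E(A+\Gamma)^{-1}$ is diagonal with entries $\psi_j=\E[E_ja_j/(a_j^2+t_*)]$. Moreover,
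\[
\|\psi\|_{\HS}^2\le m/\theta,\qquad\|A\psi\|,\|\psi A\|\le1,\qquad\|(1-A\psi)A\|\le\sqrt\theta.
\]
\end{lem}

\begin{proof}
By scaling and unitary invariance, we may prove \eqref{eq:exact} for $\theta=m$ and $A=\diag(a_j)$. Put $y_j=a_j^2$, and let $h(y)$ denote the left side. Integrating the complex noncentral Wishart density \cite{James} and applying Kummer's relation gives the classical formula
\[
\frac{\E|\det(A+\Gamma)|^{2s}}{\E|\det\Gamma|^{2s}}={}_1F_1(-s;m;-y)=\sum_\lambda\frac{(-s)_\lambda}{(m)_\lambda}\frac{\mathsf s_\lambda(-y)}{H_\lambda}.
\]
Here $\lambda$ runs over partitions with at most $m$ rows, $\mathsf s_\lambda$ is the Schur polynomial, $H_\lambda$ is the product of the hook lengths, and $(a)_\lambda=\prod_{(i,j)\in\lambda}(a+j-i)$. Only hooks contribute to the derivative at $s=0$. With $\mathsf p_\lambda=\mathsf s_\lambda/(m)_\lambda$, we get
\[
h(y)-h(0)=\sum_{k\ge0}\sum_{l=0}^{m-1}\frac{(-1)^k}{k+l+1}\,\mathsf p_{(k+1,1^l)}(y).
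\]
Let $\mathcal D=\sum_j\partial/\partial y_j$. This operator annihilates the Vandermonde determinant. So by the bialternant formula, $\mathcal D\mathsf p_\lambda$ is the sum of $\mathsf p_{\lambda'}$ over all $\lambda'$ obtained by removing one box from $\lambda$. In $\mathcal Dh$, everything cancels except the empty partition and the hooks with $m$ rows. With $\mathsf h_k$ the complete symmetric polynomials, Dirichlet's integral gives
\begin{align*}
\mathcal Dh&=1-y_1\cdots y_m\sum_{k\ge0}\frac{(-1)^k\mathsf h_k(y)}{(m+k+1)!}\\
&=1-y_1\cdots y_m\int_{\R_+^m}e^{-\sum r_jy_j}\Big(1-\sum_jr_j\Big)_+dr=\E\min\Big(1,\sum_j\frac{E_j}{y_j}\Big).
\end{align*}
Applying $\mathcal D$ to the right side of \eqref{eq:exact} gives $\E\sum_jE_j/(y_j+t_*)$, which is the same quantity. Both sides of \eqref{eq:exact} equal $\sum\log y_j+o(1)$ as $y\to\infty$ in the direction $(1,\dots,1)$. This proves \eqref{eq:exact}.

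Conjugation by diagonal unitary matrices shows that $\psi$ is diagonal. Its entries are $\psi_j=a_j\,\partial h/\partial y_j$, which gives the stated formula. For general $\theta$, Cauchy--Schwarz yields
\[
\sum_j\psi_j^2\le\sum_j\E\frac{E_ja_j^2}{a_j^2+t_*}\;\E\frac{E_j}{a_j^2+t_*}\le\frac m\theta.
\]
Finally, $0\le a_j\psi_j\le1$ and $(1-a_j\psi_j)a_j\le\frac12\E[E_j\sqrt{t_*}]\le\sqrt\theta$, because $t_*\le\frac\theta m\sum_jE_j$.
\end{proof}

\begin{lem}\label{lem:cov}
Let $m\ge2$, and let $\Gamma,\Gamma'$ be $m\times m$ matrices, each with i.i.d.\ standard complex Gaussian entries. Suppose that their pairs of rows $(\gamma_i,\gamma_i')$ are independent and jointly circular Gaussian, with $\E\gamma_i^*\gamma_i'=K$. For deterministic $A,A'$, put
\[
\mathcal C(K)=\Cov\big(\log|\det(A+\Gamma)|^2,\ \log|\det(A'+\Gamma')|^2\big).
\]
Then $|\mathcal C(K)|\le C\log m$. If $\|K\|,\|K'\|\le\rho<1$, then
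\[
|\mathcal C(K)-\mathcal C(K')|\le\frac{2\|K-K'\|}{1-\rho},\qquad|\mathcal C(K)|\le2\log\frac1{1-\rho}.
\]
\end{lem}

\begin{proof}
If $\|K\|\le\rho$, we can split off from $\Gamma$ and $\Gamma'$ two Gaussian components of variance $1-\rho$, independent of each other and of the rest. Average over them. By Lemma \ref{lem:gin}, the two log-determinants become smooth functions whose holomorphic gradients have squared Hilbert--Schmidt norm at most $1/(1-\rho)$. Gaussian interpolation gives the Lipschitz bound. Integrating it along $tK$, $0\le t\le1$, gives the logarithmic bound.

For the first claim, by Cauchy--Schwarz it suffices to take $A=A'$ and $K=1$. The difference $\mathcal C(1)-\mathcal C(1-m^{-10})$ is the expected variance over a component of variance $m^{-10}$. It is $O(1)$, by the estimate of Lemma \ref{lem:anti}(d) applied to each entry. The logarithmic bound gives $\mathcal C(1-m^{-10})\le20\log m$.
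\end{proof}

\end{document}
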